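\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{constr}[lem]{Construction}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\G}{\mathcal{G}}
\newcommand{\ki}{\chi^{\G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gdim}{\operatorname{G\text{-}dim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
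\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The least values of the G-Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sather-Wagstaff and White attached to a local ring two families of
invariants that record how small the G-Euler characteristic can be on
modules of infinite projective dimension. They left open whether these
invariants can all coincide at a large value. We show that every positive
integer is their common value for some Cohen-Macaulay ring, of any
prescribed positive dimension. For the rings we construct, we determine all
values of the difference between the G-Euler characteristic and the rank.
The same construction yields artinian rings with $\m^4=0$ and length
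$O(m^2)$ whose smallest non-free totally reflexive module needs exactly
$2^m$ generators.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the Euler characteristic $\ki(M)$ that Sather-Wagstaff
and White~\cite{SW} assign to a finitely generated module $M$ of finite
G-dimension over a local ring $R$. It is the alternating sum of the relative
Betti numbers of Avramov and Martsinkovsky~\cite{AM}, and it detects
finiteness of projective dimension in two ways;
see~\cite[(2.6), (2.9), (2.10)]{SW}.
\begin{enumerate}
\item\label{intro1} If $\pdim_R(M)=\infty$, then $\ki(M)>0$.
\item\label{intro2} If $M$ has rank, then $\ki(M)\geq\rank_R(M)$, and
equality holds exactly when $\pdim_R(M)<\infty$.
\end{enumerate}

The size of the gaps in~\eqref{intro1} and~\eqref{intro2} is measured by the
invariants
\begin{align*}
\epsilon_i(R)&=\inf\{\ki(M)\mid \gdim_R(M)\leq i,\ \pdim_R(M)=\infty\}\\
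\tau_j(R)&=\inf\{\ki(M)-\rank_R(M)\mid \gdim_R(M)\leq j,\
\pdim_R(M)=\infty\}
\end{align*}
where the second infimum involves only modules with rank. For instance,
$\epsilon_0(R)$ is the least number of generators of a non-free totally
reflexive module. In~\cite[(5.4), (5.5)]{SW} one finds hypersurfaces for
which all these invariants equal $1$, and others for which they are large
but unequal. The authors leave open whether they can be equal and large at
the same time. Our main result answers this question and determines the
possible finite common values; see Corollary~\ref{main}.

\begin{intthm}\label{A}
Let $k$ be an infinite field, and let $N$ and $d$ be positive integers.
There is a complete Cohen-Macaulay local $k$-algebra $R$ of dimension $d$
such that
$$\epsilon_i(R)=\tau_j(R)=N\qquad\text{for all $i,j\geq 0$.}$$
\end{intthm}

When $N>1$, such a ring is neither a domain nor a hypersurface; see
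Corollary~\ref{nohyp}. This excludes the rings on which the computations
in~\cite{SW} are based. Our rings are built from a quadratic form and a
finite set of lines. Theorem~\ref{values} identifies the values of
$\ki(M)-\rank_R(M)$ with the sizes of the factorizations of the form, on
those lines, into two matrices of linear forms.

A ring can have non-free totally reflexive modules and yet have no exact
zero divisors~\cite{CJRSW}. In dimension zero our construction shows that
the smallest such module can have any size, and that it can be far larger
than the ring; see Corollary~\ref{main} and Example~\ref{clifford}.

\begin{intthm}\label{B}
Let $k$ be an infinite field and $N$ a positive integer. There is an
artinian local $k$-algebra $(R,\m)$ with $\m^4=0$ over which the least
number of generators of a non-free totally reflexive module is exactly $N$.
When $N=2^m$, one can choose $R$ of length $4m^2+10m+8$.
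\end{intthm}

The central problem about these invariants is the conjecture of Buchweitz,
Greuel, and Schreyer~\cite{BGS}, which predicts that they grow exponentially
with the dimension of an isolated hypersurface singularity. We do not
settle that conjecture, nor do we obtain new cases of it: the rings
constructed here are neither reduced nor Gorenstein.

Several of our tools come from earlier work. Matrix factorizations are due
to Eisenbud~\cite{E}, and their connection with Clifford algebras to
Buchweitz, Eisenbud, and Herzog~\cite{BEH}. The size of a factorization of
$f$ is at least the number of products needed to express $f$; this
observation is used, for instance, by Erman~\cite{Er}.
Lemma~\ref{gregular} is an instance of the known scarcity of totally
reflexive modules over rings with decomposable maximal ideal;
see~\cite{NSW,NT}. The value $N$ in Theorem~\ref{A} comes from
Dieudonn\'e's theorem on spaces of singular matrices~\cite{D}.

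Section~\ref{sec:global} records relations among the $\epsilon_i$ and
$\tau_j$ that hold over all local rings. Section~\ref{sec:rings} contains
the construction and the analysis of the G-Euler characteristic, and
Section~\ref{sec:comp} contains the two computations that yield
Theorems~\ref{A} and~\ref{B}.

\section{Background}\label{sec:back}

\emph{All rings are commutative, noetherian, and local, and all modules are
finitely generated. The least number of generators of $M$ is written
$\beta_0(M)$.}

\begin{para}\label{totref}
An $R$-module $G$ is \emph{totally reflexive} when it is reflexive and both
$\ext_R^i(G,R)$ and $\ext^i_R(\Hom_R(G,R),R)$ vanish for $i>0$.
Equivalently, $G$ is the cokernel of a differential in an exact complex of
finite free modules whose dual is also exact. The \emph{G-dimension} of $M$
is the least length of a resolution of $M$ by totally reflexive modules. We
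use the following standard facts; see~\cite[Ch.~1 and (2.2.8)]{C}.
\begin{enumerate}[\quad\rm(a)]
\item\label{tr1} Direct summands and syzygies of totally reflexive modules
are totally reflexive. So is the first syzygy of a module of G-dimension
$1$. A totally reflexive module of finite projective dimension is free.
\item\label{tr2} If $G$ is totally reflexive and $s$ is $R$-regular, then
$s$ is $G$-regular and $G/sG$ is totally reflexive over $R/sR$.
\item\label{tr3} If $R=Q/fQ$ for a $Q$-regular element $f$, and $M$ is a
nonzero $R$-module, then $\gdim_Q(M)=\gdim_R(M)+1$.
\item\label{tr4} If $\gdim_R(M)$ is finite and $\p$ is an associated prime
of $R$, then $M_\p$ is totally reflexive over $R_\p$.
\item\label{tr5} If the residue field of $R$ has finite G-dimension, then
$R$ is Gorenstein.
\end{enumerate}
\end{para}

\begin{para}\label{approx}
A module $M$ \emph{has rank} $r$ if $M_\p\cong R_\p^r$ for each associated
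prime $\p$ of $R$. Such a module contains a free submodule of rank $r$, and
modules of finite projective dimension have rank;
see~\cite[(1.4.3), (1.4.6)]{BH}.

Each module $M$ of finite G-dimension fits into a \emph{G-approximation},
that is, an exact sequence $0\to K\to G\to M\to 0$ with $G$ totally
reflexive and $\pdim_R(K)$ finite. Here $\pdim_R(M)$ is finite if and only
if $G$ is free. For any such sequence, \cite[(2.2)(d)]{SW} gives
\begin{equation}\label{eqchi}\tag{$\ast$}
\ki(M)=\beta_0(G)-\rank_R(K)
\end{equation}
and the reader may take this as the definition of $\ki(M)$. If $M$ has
rank, then so does $G$, and
\begin{equation}\label{eqdefect}\tag{$\ast\ast$}
\ki(M)-\rank_R(M)=\beta_0(G)-\rank_R(G).
\end{equation}
Thus $\tau_j(R)$ does not depend on $j$, as is shown in~\cite[(5.2)]{SW}.
We denote it by $\tau(R)$.
\end{para}

\begin{para}\label{modreg}
Let $G$ be a totally reflexive $R$-module with no nonzero free summand, and
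let $s$ be $R$-regular. The $R$-module $G/sG$ has finite G-dimension and
rank $0$, and $\ki(G/sG)=\beta_0(G)$ by~\cite[(4.1)]{SW}. Its projective
dimension is infinite when $G\neq 0$.
\end{para}

\begin{para}\label{mf}
Let $(Q,\n)$ be local, let $f\in\n$ be $Q$-regular, and set $R=Q/fQ$. A
\emph{matrix factorization} of $f$ of size $r$ is a pair $(\varphi,\psi)$ of
$r\times r$ matrices over $Q$ with $\varphi\psi=fI=\psi\varphi$. It is
\emph{reduced} if all entries lie in $\n$. The complex
$$\cdots\xra{\varphi}R^r\xra{\psi}R^r\xra{\varphi}R^r\xra{\psi}\cdots$$
and its dual are exact~\cite[\S 5]{E}, so $\coker(\varphi)$ is a totally
reflexive $R$-module. Exactness of the dual says that every homomorphism
$\coker(\varphi)\to R$ is given by a combination of the rows of $\psi$.
Hence, for a reduced factorization, $\coker(\varphi)$ has no nonzero free
summand, and it needs $r$ generators.
\end{para}

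\begin{para}\label{mfconverse}
Following Takahashi~\cite{T}, call $Q$ \emph{G-regular} if all totally
reflexive $Q$-modules are free. In this case the construction in~\ref{mf}
produces every totally reflexive $R$-module $G$ with no nonzero free
summand.

Indeed, by~\ref{totref}\eqref{tr3} and~\eqref{tr1}, the first syzygy of $G$
over $Q$ is free. As $f$ annihilates $G$, its minimal resolution over $Q$
has the form $0\to Q^r\xra{\varphi}Q^r\to G\to 0$, and there is a matrix
$\psi$ with $\varphi\psi=fI=\psi\varphi$. If $\psi$ had a unit entry, then a
change of bases would give $\psi=(1)\oplus\psi'$ and
$\varphi=(f)\oplus\varphi'$, making $R$ a summand of $G$. Thus
$(\varphi,\psi)$ is reduced.
\end{para}

\begin{para}\label{dieudonne}
We need the following theorem of Dieudonn\'e~\cite{D}; see also
Flanders~\cite{F}. Let $k$ be an infinite field. A linear subspace of the
matrix space $\Mat_N(k)$ that contains no invertible matrix has codimension
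at least $N$.
\end{para}

\section{Relations among the global invariants}\label{sec:global}

This section shows that the two families contain at most three distinct
numbers, and explains why the rings in Theorem~\ref{A} cannot be
hypersurfaces. The equalities in part~\eqref{rel1} below appear
in~\cite[(5.2)]{SW} under the assumption that all modules of finite
G-dimension have rank.

\begin{prop}\label{relations}
Let $R$ be a local ring.
\begin{enumerate}[\quad\rm(a)]
\item\label{rel1} One has $\epsilon_i(R)=\epsilon_1(R)\leq\tau(R)$ for each
$i\geq 1$.
\item\label{rel2} If $\depth(R)>0$, then $\tau(R)\leq\epsilon_0(R)$.
\item\label{rel3} If $R$ is a domain, then $2\tau(R)\leq\epsilon_0(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{rel1} Let $G$ be totally reflexive and not free, and let
$L\subseteq G$ be a free submodule. The sequence $0\to L\to G\to G/L\to 0$
is a G-approximation of a module of G-dimension at most $1$ and infinite
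projective dimension. Hence~\eqref{eqchi} yields
$$\epsilon_1(R)\leq\beta_0(G)-\rank_R(L).$$
Given a G-approximation $0\to K\to G\to M\to 0$ with $\pdim_R(M)=\infty$,
take $L\subseteq K$ of the same rank as $K$ to get
$\epsilon_1(R)\leq\ki(M)$. Thus $\epsilon_1(R)\leq\epsilon_i(R)$, and the
reverse inequality holds by definition. When $G$ has rank, take $L$ of the
same rank as $G$. With~\eqref{eqdefect}, this gives
$\epsilon_1(R)\leq\tau(R)$.

For the other parts we may assume that $\epsilon_0(R)$ is finite. Choose a
non-free totally reflexive module $G$ with $\beta_0(G)=\epsilon_0(R)$. By
minimality it has no nonzero free summand.

\eqref{rel2} Apply~\ref{modreg} to $G$ and an $R$-regular element.

\eqref{rel3} There is an exact sequence $0\to G\to R^n\to G'\to 0$ with $G'$
totally reflexive and not free. It gives
$$\rank_R(G)=n-\rank_R(G')\geq\beta_0(G')-\rank_R(G')\geq\tau(R).$$
Now add the inequality $\beta_0(G)-\rank_R(G)\geq\tau(R)$.
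\end{proof}

\begin{cor}\label{nohyp}
Let $R$ be a local ring with $\epsilon_0(R)=\tau(R)=N<\infty$. Then $R$ is
not a domain. If $R\cong Q/fQ$ with $Q$ regular, then $N=1$.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{relations}\eqref{rel3}. For
the second, since $Q$ is factorial and $R$ is not a domain, $f$ is a product
of two nonzero nonunits. These form a reduced matrix factorization of size
$1$, so $\epsilon_0(R)=1$ by~\ref{mf}.
\end{proof}

\section{Rings attached to quadratic forms}\label{sec:rings}

\emph{In this section $k$ is an infinite field, $V=k^e$ with $e\geq 2$, and
$X$ is a subset that spans $V$. We fix a quadratic form
$q\in k[x_1,\ldots,x_e]$ such that $q(v)\neq 0$ for each $v\in X$.}

\begin{defn}\label{linear}
A \emph{linear factorization} of $q$ on $X$ of size $r$ is a pair of linear
maps $a,b\colon V\to\Mat_r(k)$ such that $a(v)b(v)=q(v)I$ for each $v\in X$.
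Since $q(v)\neq 0$, one then also has $b(v)a(v)=q(v)I$. Let
$\Sigma=\Sigma(X,q)$ be the set of sizes of linear factorizations, including
the size $0$. Direct sums show that $\Sigma$ is closed under addition.
\end{defn}

\begin{constr}\label{constr}
Evaluation at a point of $X$ is a linear functional on the space of
quadratic forms. Choose $v_1,\ldots,v_c\in X$ whose functionals form a basis
for the span of all of these. A quadratic form then vanishes on $X$ as soon
as it vanishes at $v_1,\ldots,v_c$. Hence the condition in
Definition~\ref{linear} need only be checked at these points. Applying the
same remark to squares of linear forms shows that $v_1,\ldots,v_c$ span $V$.

Set $\widetilde P=k[\![u]\!]^{c+1}$, and let $P$ be the image of the
homomorphism
$$k[\![x_1,\ldots,x_e,y]\!]\to\widetilde P\qquad\qquad
g\mapsto\bigl(g(uv_1,0),\ldots,g(uv_c,0),g(0,u)\bigr).$$
Thus $(P,\m_P)$ is the complete local ring at the origin of a union of
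$c+1$ lines. The kernel contains no series with a nonzero linear term, so
$x_1,\ldots,x_e,y$ minimally generate $\m_P$. In $P$ one has $x_iy=0$ for
each $i$. Given an integer $d\geq 0$, set
$$f=q+y^2\qquad\qquad Q=P[\![t_1,\ldots,t_d]\!]\qquad\qquad R=Q/fQ.$$
The image of $f$ in $\widetilde P$ is $u^2$ times a unit, so $f$ is regular
on $P$ and on $Q$.

Since $k$ is infinite, there is a linear form $z$ in $x_1,\ldots,x_e$ with
$z(v_j)\neq 0$ for all $j$. The image of $z-y$ in $\widetilde P$ is $u$
times a unit, so $z-y$ is also $P$-regular.
\end{constr}

This notation remains in force for the rest of the section.

\begin{lem}\label{ring}
The ring $A=P/fP$ is artinian of length $2(c+1)$, and $\m_A^4=0$. The ring
$R=A[\![t_1,\ldots,t_d]\!]$ is complete and Cohen-Macaulay of dimension $d$,
and its only associated prime is $\p=\m_AR$.
\end{lem}

\begin{proof}
By the choice of the $v_j$, the quadratic forms in $x_1,\ldots,x_e,y$ map
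onto $u^2k^{c+1}$. Multiplying by powers of $z-y$ shows that the forms of
degree $n$ map onto $u^nk^{c+1}$ for each $n\geq 2$. Therefore
$\m_P^n=u^n\widetilde P$ for $n\geq 2$, and so $\m_P^4=f\m_P^2$. Also,
$\widetilde P/P$ has finite length, so the kernel and cokernel of $f$ on it
have equal length. The snake lemma now gives
$\ell(P/fP)=\ell(\widetilde P/f\widetilde P)=2(c+1)$. Finally, $R$ is a
finite free module over $k[\![t_1,\ldots,t_d]\!]$, and $\p$ is a nilpotent
prime ideal. The remaining claims follow.
\end{proof}

The last of the $c+1$ lines is included for the sake of the next result.

\begin{lem}\label{gregular}
The ring $Q$ is G-regular.
\end{lem}

\begin{proof}
Let $B$ be the quotient of $Q$ by the regular sequence
$t_1,\ldots,t_d,z-y$. It is artinian of embedding dimension $e\geq 2$, and
$y$ is a minimal generator of $\m_B$. In $B$ one has $x_iy=0$ and
$y^2=yz=0$. Hence $\m_B=ky\oplus J$ for a nonzero ideal $J$. In particular,
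$B$ is not Gorenstein.

Suppose that $G$ is a totally reflexive $Q$-module that is not free.
By~\ref{totref}\eqref{tr2}, the $B$-module $G\otimes_QB$ is totally
reflexive and has the same Betti numbers as $G$. Let $F_1\to F_0$ be the
first map in its minimal free resolution, and let $Z$ be the kernel. Then
$F_1\neq 0$ and
$$yF_1\subseteq Z\subseteq\m_BF_1=yF_1\oplus JF_1.$$
Thus $k$ is a direct summand of the totally reflexive module $Z$. This
contradicts~\ref{totref}\eqref{tr5}.
\end{proof}

Totally reflexive $R$-modules therefore come from matrix factorizations of
$f$. To compute $\ki$ we must control both the size of a factorization and
its ranks at $\p$. The next lemma does so by finding linear factorizations
in the homology of the factorization along a curve.

\begin{lem}\label{key}
Let $(\varphi,\psi)$ be a reduced matrix factorization of $f$ over $Q$ of
size $r$. Let $\overline\varphi$ and $\overline\psi$ be the images of
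$\varphi$ and $\psi$ over the domain $T=Q/\m_PQ=k[\![t_1,\ldots,t_d]\!]$.
Then $\overline\varphi$ and $\overline\psi$ have the same rank $\rho$, and
both $\rho$ and $r-2\rho$ belong to $\Sigma$.
\end{lem}

\begin{proof}
Set $D=k[\![s]\!]$. Each nonzero $g\in T$ has nonzero image under some
substitution $t_i\mapsto s^{n_i}$ with all $n_i>0$. To see this, note that
only finitely many monomials of $g$ are minimal under divisibility, and
choose the $n_i$ so that these receive distinct weights. The least weight of
a monomial of $g$ is then attained only once. Applying this to the product
of all nonzero minors of $\overline\varphi$ and $\overline\psi$, we obtain a
local homomorphism $T\to D$ that preserves the ranks of both matrices.
Denote their images by $\varphi_0$ and $\psi_0$. The entries of these
matrices lie in $sD$.

Lift the entries of $\varphi$ and $\psi$ to power series in the variables
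$x_i,y,t_j$, set $y=0$, and apply $T\to D$. Grouping terms by their degree
in $x$ gives an expansion
$$\begin{pmatrix}0&\varphi\\ \psi&0\end{pmatrix}\ \longmapsto\
\partial_0+\partial_1(x)+\partial_2(x)+\cdots\qquad\text{with}\qquad
\partial_0=\begin{pmatrix}0&\varphi_0\\ \psi_0&0\end{pmatrix}.$$
For $v\in\{v_1,\ldots,v_c\}$, the substitution $x\mapsto uv$, $y\mapsto 0$
extends $T\to D$ to a homomorphism $Q\to D[\![u]\!]$ that sends $f$ to
$q(v)u^2$. Therefore
$$\bigl(\partial_0+u\partial_1(v)+u^2\partial_2(v)+\cdots\bigr)^2
=q(v)u^2I.$$
Comparing the coefficients of $1$, $u$, and $u^2$ yields
\begin{align*}
\partial_0^2&=0\\
\partial_0\partial_1(v)+\partial_1(v)\partial_0&=0\\
\partial_1(v)^2+\partial_0\partial_2(v)+\partial_2(v)\partial_0&=q(v)I.
\end{align*}
The second equation is linear in $v$, so it holds for all $v\in V$. Thus
$\partial_1(v)$ induces $D$-linear maps in both directions between the
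modules
$$H=\Ker(\psi_0)/\im(\varphi_0)\qquad\text{and}\qquad
H'=\Ker(\varphi_0)/\im(\psi_0)$$
and these maps depend linearly on $v\in V$. By the third equation, both
composites are multiplication by $q(v)$ when $v\in\{v_1,\ldots,v_c\}$.

Write $\Gamma(-)$ for the torsion submodule of a $D$-module, and let $W$ be
either of the $k$-linear functors
$$L\mapsto\Gamma(L)\otimes_Dk\qquad\text{and}\qquad
L\mapsto(L/\Gamma(L))\otimes_Dk.$$
Applying $W$ gives maps $a(v)\colon W(H')\to W(H)$ and
$b(v)\colon W(H)\to W(H')$, linear in $v$, whose composites equal $q(v)$ at
each $v_j$. As $q(v_1)\neq 0$, the spaces $W(H)$ and $W(H')$ have the same
dimension. The pair $(a,b)$ is then a linear factorization of $q$ on $X$, so
this dimension belongs to $\Sigma$.

It remains to compute the dimensions. Since $\Ker(\psi_0)$ is a direct
summand of $D^r$, one has $\Gamma(H)=\Gamma(\coker(\varphi_0))$. No
elementary divisor of $\varphi_0$ is a unit, so this module needs exactly
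$\rank(\varphi_0)$ generators. Likewise, $\Gamma(H')$ needs $\rank(\psi_0)$
generators. The first functor thus shows that the two ranks have a common
value $\rho\in\Sigma$. The module $H$ has rank $r-2\rho$, so the second
functor shows that $r-2\rho\in\Sigma$.
\end{proof}

We can now describe the G-Euler characteristic over $R$.

\begin{thm}\label{values}
Let $R$ be the ring from Construction~\ref{constr}.
\begin{enumerate}[\quad\rm(a)]
\item\label{val1} As $G$ ranges over the totally reflexive $R$-modules with
no nonzero free summand, the set of values of $\beta_0(G)$ is $\Sigma$.
\item\label{val2} If $\gdim_R(M)<\infty=\pdim_R(M)$, then $\ki(M)$ is
greater than or equal to some positive element of $\Sigma$.
\item\label{val3} Assume $d\geq 1$. As $M$ ranges over the $R$-modules of
finite G-dimension that have rank, the set of values of
$\ki(M)-\rank_R(M)$ is $\Sigma$.
\end{enumerate}
\end{thm}

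\begin{proof}
\eqref{val1} By Lemma~\ref{gregular} and~\ref{mfconverse}, each such $G$
comes from a reduced matrix factorization of size $r=\beta_0(G)$. In the
notation of Lemma~\ref{key}, one has $r=\rho+\rho+(r-2\rho)\in\Sigma$.

Conversely, let $(a,b)$ be a linear factorization of size $r$, viewed as a
pair of matrices of linear forms in $x_1,\ldots,x_e$. The entries of
$ab-qI$ and $ba-qI$ are quadratic forms in the $x_i$ that vanish at each
$v_j$, so they are zero in $P$. Since $x_iy=0$, the pair $(a+yI,\,b+yI)$ is
a reduced matrix factorization of $f=q+y^2$. Now apply~\ref{mf}.

For the other two parts, fix a G-approximation $0\to K\to G\to M\to 0$.
Write $G=G'\oplus R^n$, where $G'$ has no nonzero free summand. Then
$G'=\coker(\varphi)$ for a reduced matrix factorization $(\varphi,\psi)$ of
some size $r$. Let $\rho$ be as in Lemma~\ref{key}. The residue field of
$R_\p$ is the fraction field of $T$, so over this field both $\varphi$ and
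$\psi$ have rank $\rho$.

\eqref{val2} Set $\kappa=\rank_R(K)$. The module $K_\p$ is free, and $M_\p$
is totally reflexive by~\ref{totref}\eqref{tr4}, so the approximation splits
at $\p$. This gives a surjection $G_\p\to R_\p^\kappa$. By~\ref{mf}, it is
represented by a $\kappa\times(r+n)$ matrix whose first $r$ columns form a
matrix $\gamma\psi$ for some $\gamma$. Passing to the residue field of
$R_\p$ shows that $\kappa\leq\rho+n$. Thus~\eqref{eqchi} yields
$$\ki(M)=r+n-\kappa\geq r-\rho=\rho+(r-2\rho).$$
The right-hand side lies in $\Sigma$ by Lemma~\ref{key}. It is at least
$r/2$, and $r>0$ because $G$ is not free.

\eqref{val3} If $M$ has rank, then $G'_\p$ is free. Its rank is the corank
$r-\rho$ of $\varphi$ over the residue field of $R_\p$.
Thus~\eqref{eqdefect} yields
$$\ki(M)-\rank_R(M)=(r+n)-(r-\rho+n)=\rho\in\Sigma.$$
Conversely, for each $r\in\Sigma$, part~\eqref{val1} provides a totally
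reflexive module $G$ with no nonzero free summand and $\beta_0(G)=r$. The
module $G/t_1G$ has rank $0$ and G-Euler characteristic $r$
by~\ref{modreg}.
\end{proof}

\begin{cor}\label{invariants}
If $N$ is the least positive element of $\Sigma$, then $\epsilon_i(R)=N$ for
each $i\geq 0$. If, in addition, $d\geq 1$, then $\tau_j(R)=N$ for each
$j\geq 0$.
\end{cor}

\begin{proof}
Parts~\eqref{val2} and~\eqref{val1} of Theorem~\ref{values} give
$N\leq\epsilon_i(R)\leq\epsilon_0(R)\leq N$. When $d\geq 1$,
Proposition~\ref{relations} places $\tau(R)$ between $\epsilon_1(R)$ and
$\epsilon_0(R)$.
\end{proof}

\section{Computations}\label{sec:comp}

We now apply Section~\ref{sec:rings} to two choices of $(X,q)$ over an
infinite field $k$. The first is the universal linear factorization of size
$N$.

\begin{prop}\label{universal}
Fix an integer $N\geq 1$, and set
$$V=\Mat_N(k)\times\Mat_N(k)\qquad\text{and}\qquad
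X=\{(A,A^{-1})\mid A\in\GL_N(k)\}.$$
Let $q(A,B)$ be the upper left entry of $AB$. Then $X$ spans $V$, the form
$q$ equals $1$ on $X$, and the least positive element of $\Sigma(X,q)$ is
$N$.
\end{prop}

\begin{proof}
The set $X$ is stable under $(A,B)\mapsto(\lambda A,\lambda^{-1}B)$ for each
$\lambda\in k^\times$, and its projection to either factor of $V$ is Zariski
dense. Hence a linear form vanishing on $X$ is zero, that is, $X$ spans $V$.
It is clear that $q=1$ on $X$, and the two projections $V\to\Mat_N(k)$ form
a linear factorization of size $N$.

Let $(a,b)$ be any linear factorization of size $r\geq 1$. The upper left
entry of $ab$ is a quadratic form
$$g=\sum_{j=1}^ra_{1j}b_{j1}$$
that equals $1$ on $X$. As $g$ is a polynomial in $2r$ linear forms, its
polar form $(v,w)\mapsto g(v+w)-g(v)-g(w)$ has rank at most $2r$.

Decompose $g=g_{2,0}(A)+g_{1,1}(A,B)+g_{0,2}(B)$ according to bidegree. For
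each invertible $A$ and each $\lambda\in k^\times$, one has
$$\lambda^2g_{2,0}(A)+g_{1,1}(A,A^{-1})+\lambda^{-2}g_{0,2}(A^{-1})=1.$$
Since $k$ is infinite, $g_{2,0}$ and $g_{0,2}$ vanish on $\GL_N(k)$ and are
therefore zero. Thus there is a linear endomorphism $\Phi$ of $\Mat_N(k)$
with $g(A,B)=\tr(\Phi(A)B)$. The trace pairing is nondegenerate, so the
polar form of $g$ has rank $2\rank(\Phi)$. It follows that
$\rank(\Phi)\leq r$.

For each invertible $A$, the equality $\tr(\Phi(A)A^{-1})=1$ shows that
$\Phi(A)\neq 0$. So $\Ker(\Phi)$ contains no invertible matrix,
and~\ref{dieudonne} gives $\rank(\Phi)\geq N$. Hence $r\geq N$.
\end{proof}

Combining this with Lemma~\ref{ring} and Corollary~\ref{invariants} proves
Theorem~\ref{A} and the first assertion of Theorem~\ref{B}.

\begin{cor}\label{main}
For each integer $N\geq 1$ there is an artinian local $k$-algebra $A$ with
$\m_A^4=0$ and $\epsilon_0(A)=N$ such that, for each $d\geq 1$, the ring
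$R=A[\![t_1,\ldots,t_d]\!]$ satisfies $\epsilon_i(R)=\tau_j(R)=N$ for all
$i,j\geq 0$. \qed
\end{cor}

The second choice gives much shorter rings when $N$ is a large power of $2$,
and it completes the proof of Theorem~\ref{B}.

\begin{ex}\label{clifford}
Fix an integer $m\geq 0$, and set $e=2m+2$ and
$$q=x_1x_2+x_3x_4+\cdots+x_{2m+1}x_{2m+2}.$$
Let $X=\{v\in k^e\mid q(v)\neq 0\}$. This set is Zariski dense, so a linear
factorization of size $r$ satisfies $ab=qI=ba$ identically. As
in~\cite{BEH}, it makes $k^r\oplus k^r$ a module over the Clifford algebra
of $q$. Since $q$ is hyperbolic, that algebra is $\Mat_{2^{m+1}}(k)$, and so
$2^m$ divides $r$. The action of the Clifford algebra on the even and odd
parts of the exterior algebra of $k^{m+1}$ is a linear factorization of size
$2^m$. Thus $\Sigma$ consists of the nonnegative multiples of $2^m$.

Here $c=\binom{e+1}{2}=(2m+3)(m+1)$. By Lemma~\ref{ring} and
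Corollary~\ref{invariants}, the artinian ring $A=P/fP$ satisfies
$$\m_A^4=0\qquad\qquad\ell(A)=4m^2+10m+8\qquad\qquad\epsilon_0(A)=2^m.$$
Moreover, over $R=A[\![t_1,\ldots,t_d]\!]$ with $d\geq 1$,
Theorem~\ref{values}\eqref{val3} refines property~\eqref{intro2} from the
introduction by a congruence. Each $R$-module $M$ of finite G-dimension that
has rank satisfies
$$\ki(M)\equiv\rank_R(M)\pmod{2^m}.$$
\end{ex}

We end by noting that no ring of the form $Q/fQ$ exhibits growth that is
more than exponential in the embedding dimension.

\begin{rmk}
Let $(Q,\n)$ be a local ring with $\n=(x_1,\ldots,x_n)$, and let $f\in\n^2$
be $Q$-regular. Write $f=\sum_ix_ig_i$ with $g_i\in\n$. On the exterior
algebra of $Q^n$, the sum of the Koszul differential for $x_1,\ldots,x_n$
and exterior multiplication by $(g_1,\ldots,g_n)$ has square $f$. This is a
reduced matrix factorization of size $2^{n-1}$, so
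$\epsilon_0(Q/fQ)\leq 2^{n-1}$ by~\ref{mf}. The ring $A$ in
Example~\ref{clifford} has embedding dimension $n=2m+3$ and
$\epsilon_0(A)=2^{(n-3)/2}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM}
L.~L. Avramov and A.~Martsinkovsky, \emph{Absolute, relative, and Tate
cohomology of modules of finite Gorenstein dimension}, Proc. London Math.
Soc. (3) \textbf{85} (2002), 393--440.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge
Studies in Advanced Mathematics, vol.~39, Cambridge University Press,
Cambridge, 1998.

\bibitem{BEH}
R.-O. Buchweitz, D.~Eisenbud, and J.~Herzog, \emph{Cohen-Macaulay modules on
quadrics}, Singularities, representation of algebras, and vector bundles
(Lambrecht, 1985), Lecture Notes in Mathematics, vol. 1273, Springer,
Berlin, 1987, pp.~58--116.

\bibitem{BGS}
R.-O. Buchweitz, G.-M. Greuel, and F.-O. Schreyer, \emph{Cohen-Macaulay
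modules on hypersurface singularities. II}, Invent. Math. \textbf{88}
(1987), 165--182.

\bibitem{C}
L.~W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in
Mathematics, vol. 1747, Springer, Berlin, 2000.

\bibitem{CJRSW}
L.~W. Christensen, D.~A. Jorgensen, H.~Rahmati, J.~Striuli, and R.~Wiegand,
\emph{Brauer--Thrall for totally reflexive modules}, J. Algebra \textbf{350}
(2012), 340--373.

\bibitem{D}
J.~Dieudonn\'e, \emph{Sur une g\'en\'eralisation du groupe orthogonal \`a
quatre variables}, Arch. Math. \textbf{1} (1949), 282--287.

\bibitem{E}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
(1980), 35--64.

\bibitem{Er}
D.~Erman, \emph{Matrix factorizations of generic polynomials},
arXiv:2112.08864.

\bibitem{F}
H.~Flanders, \emph{On spaces of linear transformations with bounded rank},
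J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{NSW}
S.~Nasseh and S.~Sather-Wagstaff, \emph{Vanishing of Ext and Tor over fiber
products}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4661--4674.

\bibitem{NT}
S.~Nasseh and R.~Takahashi, \emph{Local rings with quasi-decomposable
maximal ideal}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020),
305--322.

\bibitem{SW}
S.~Sather-Wagstaff and D.~White, \emph{An Euler characteristic for modules
of finite G-dimension}, Math. Scand. \textbf{102} (2008), 206--230.

\bibitem{T}
R.~Takahashi, \emph{On G-regular local rings}, Comm. Algebra \textbf{36}
(2008), 4472--4491.

\end{thebibliography}

\end{document}
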